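\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,latexsym,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}
\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\bs}{\mathbf s}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Growth of the volume cocycle of a simple $p$-adic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E41, 22E50, 20E42}

\begin{abstract}
Let $G$ be a simple algebraic group of rank $r$ over a non-archimedean local field, with
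Steinberg representation $\St$. The space $H^r(G,\St)$ is spanned by Klingler's volume cocycle.
We determine the growth of this cocycle in the unitary norm, which was known only for $r=1$.
For every $r \geq 2$ the growth is exponential, and for $SL_{r+1}$ we compute it up to a bounded
factor. In contrast, the same cohomology class has a representative of growth $R^{r/2}$, and
none of smaller growth. The main tools are folded galleries and a formula which expresses the
cocycle as a Jacobian of distance functions on the Bruhat--Tits building.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $F$ be a non-archimedean local field and let $G$ be the group of $F$-points of an almost
simple algebraic group of $F$-rank $r \geq 1$. Let $X$ be its Bruhat--Tits building and $\Omega$
the space of chambers at infinity. The Steinberg representation $\St$ is the irreducible
quotient of $C^\infty (\Omega)$. It is unitary, and $H^r (G,\St)$ has dimension one
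\cite{Cas,BoWa}. Klingler \cite{Kli1} found a geometric generator of this space. Every
$\omega \in \Omega$ determines a retraction $\rho_\omega$ of $X$ onto a Euclidean space, and he
puts
\begin{equation}\label{eq:intro1}
\vol (x_0,\ldots,x_r)(\omega) = \text{the oriented volume of }
[\rho_\omega (x_0), \ldots, \rho_\omega (x_r)] .
\end{equation}
For $r = 1$ this is the Busemann cocycle of a tree.

Monod \cite[Problem P]{Mon} proposed Klingler's cocycle as a source of cohomology classes of
polynomial growth. Subsequently Dumont \cite{Dum1,Dum2} posed the problem of determining the growth
of \eqref{eq:intro1} in the invariant Hilbert norm of $\St$. In other words, one asks for the
behaviour of
\[
N(R) = \max \{ \| \vol (x_0,\ldots,x_r) \| : x_i \in Gx, \; |o x_i| \leq R \} ,
\]
where $Gx$ is an orbit in $X$ and $|o x_i|$ is the distance to a fixed special vertex $o$.
For regular trees Dumont \cite{Dum2} and Gournay--Jolissaint \cite{GoJo} showed that $N(R)$
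is of order $R^{1/2}$. The thesis \cite{Dum1} also studies the relevant geometry in type
$\tilde A_2$. To our knowledge the growth has not been determined for any simple group of rank
at least two.

The function \eqref{eq:intro1} is bounded by a multiple of $R^r$, so one may well expect that
$N(R)$ is polynomial. We show that this fails whenever $r \geq 2$. Let
$\sum_k n_k \alpha_k$ be the highest root and use it to measure distances. There are explicit
numbers $Q_1, \ldots, Q_r > 1$, see \eqref{eq:Q}, such that for large $R$
\begin{equation}\label{eq:intro2}
\prod\nolimits_k Q_k^{R / n_k} \; \lesssim \; N(R)^2 \; \lesssim \; \prod\nolimits_k Q_k^{R} .
\end{equation}
Thus the volume cocycle grows exponentially. In type $\tilde A_r$ the two bounds agree. For
$G = SL_{r+1}(F)$, with residue field of order $q$ and with the graph distance on the vertices
of $X$, they say that
\begin{equation}\label{eq:intro3}
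N(R) \asymp q^{\, r (r-1)(r+4) R / 12} .
\end{equation}
In the other types we do not determine the exact base of the exponential, which depends on the
choice of the metric.

The exponential growth belongs to Klingler's cocycle and not to its cohomology class. Define
$N_\phi (R)$ in the same way for any cocycle $\phi$. We construct a cocycle $\phi_0$ in the
class of $\vol$ such that
\begin{equation}\label{eq:intro4}
N_{\phi_0}(R) \lesssim R^{r/2} \lesssim N_\phi (R) \qquad
\text{for every } \phi \text{ in this class} .
\end{equation}
So $R^{r/2}$ is the correct generalization of the square root found for trees.

The norm of $\St$ is computed by a Poisson transform, which turns functions on $\Omega$ into
square summable harmonic functions on the chambers of $X$. We first show that the Poisson
transform of $\vol (x_0,\ldots,x_r)$ is the harmonic projection of an explicit, finitely supported
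and uniformly bounded function. That function is a Jacobian of the coordinates of the
vector-valued distances to the $x_i$. This gives an exact finite formula for the norm of every
value of the cocycle (Theorem \ref{thm:formula}). The upper bound in \eqref{eq:intro2} is then a
count of the chambers in the support of the Jacobian. For the lower bound we place the $x_i$ in
one apartment, in such a way that a gallery may branch freely at the walls of all non-simple
roots without changing its position relative to the $x_i$. Each of these galleries contributes
a definite amount to the $L^2$-norm of a matrix coefficient. Finally, $\phi_0$ is made from
barycentric simplices, and its optimality is detected on dilated alcoves.

Several of the techniques are borrowed. The harmonic model of $\St$ goes back to Borel and Serre
\cite{Bor,BoSe}, and the Poisson transform is Klingler's \cite{Kli2}. Counting galleries according to
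their folds is the method of \cite{GaLi,PRS}. Barycentric simplices in CAT(0) spaces are due to
Kleiner \cite{Kle}, and Lafont and Schmidt \cite{LaSc} used a barycentric construction to
straighten simplices in symmetric spaces.

\section{The volume cocycle}

The field $F$ may have any characteristic. A central isogeny changes neither $X$ nor $\St$, so we
assume that $G$ is simply connected and almost $F$-simple. Then $X$ is a thick, locally finite,
irreducible Euclidean building of dimension $r$. The action of $G$ is proper, type preserving and
strongly transitive. Haar measures on compact groups have mass one. The constants implied by
$\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $G$ and on the orbit $Gx$.

We fix an apartment $A$ and regard it as a vector space, with a special vertex $o$ as origin.
There is a reduced irreducible root system $\Phi \subset A^*$ such that the walls of $A$ are the
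hyperplanes $\{\beta = n\}$ with $\beta \in \Phi$ and $n \in \Z$. Let $W$ be its Weyl group and
$W_a = W \ltimes \Z \Phi^\vee$ the affine Weyl group. Every $w \in W_a$ is induced by an element
of $G$, and $\det (w)$ denotes the determinant of its linear part. Choose simple roots
$\Delta = \{\alpha_1,\ldots,\alpha_r\}$, with reflections $s_k$, fundamental weights $\varpi_k$
and fundamental coweights $\varpi_k^\vee$. We write $\theta = \sum_k n_k \alpha_k$ for the highest
root and put $\delta = \sum_k \varpi_k^\vee$.

Let $A^+$ be the closed positive Weyl chamber and $\omega_0 \in \Omega$ its chamber at infinity.
For $v \in A$ let $v^+$ be the point of $Wv \cap A^+$. The set of (open) chambers of $X$ is
$\Ch$, and the chambers in $A$ are called alcoves. Let $c_0 \subset A^+$ be the alcove with vertex
$o$. The stabilizers of $o$ and $c_0$ in $G$ are $K$ and $I$. We orient $A$ and measure volumes
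with $\varpi_1 \wedge \cdots \wedge \varpi_r$, so that an alcove has volume $1 / |W|$.

Every panel in a wall $H$ belongs to $q_H + 1 \geq 3$ chambers. The number $q_{\{\beta = n\}}$
depends only on $W\beta$ and on the parity of $n$. We put
\begin{equation}\label{eq:Q}
q_\beta = \big( q_{\{\beta = 0\}} \, q_{\{\beta = 1\}} \big)^{1/2} \qquad \text{and} \qquad
Q_k = \prod_{\beta \in \Phi^+ \setminus \Delta} q_\beta^{\, \beta (\varpi_k^\vee)} .
\end{equation}
If $r \geq 2$, then $\theta$ is not simple and hence $Q_k > 1$ for all $k$.

The vector distance $\sigma : X \times X \to A^+$ is the $G$-invariant map with
$\sigma (v,v') = (v' - v)^+$ on $A$. We put $|xy| = \theta (\sigma (x,y))$. On $A$ this
is the distance for the $W$-invariant norm $\max_{\beta \in \Phi} \beta$. For an alcove $c$, let
$\rho_c : X \to A$ be the retraction centred at $c$. Let $\rho_{\omega_0} : X \to A$ be the
retraction centred at $\omega_0$, and for $\omega = g \omega_0$ put
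$\rho_\omega = \rho_{\omega_0} \circ g^{-1}$. The latter is well defined up to a translation, so
\[
b_\omega (x,y) = \rho_\omega (y) - \rho_\omega (x) \in A
\]
is well defined. It is locally constant in $\omega$.

Let $\gamma = (c^0,\ldots,c^N)$ be a non-stuttering gallery of alcoves. By a \emph{lift} of
$\gamma$ we mean a non-stuttering gallery $(g_0 c^0, \ldots, g_N c^N)$ in $X$ of the same type, with
$g_j \in G$. The \emph{position} of a point $x \in X$ at step $j$ is
$p^j = \rho_{c^j}(g_j^{-1} x) \in A$. It depends on $g_j$ only through the chamber $g_j c^j$.
We collect the facts about buildings that will be used.

\begin{prop}\label{prop:building}
Let $x \in X$.
\enuma{
\item For $v$ in the closure of an alcove $c$ we have $\sigma (x,v) = (v - \rho_c (x))^+$.
The function $|xy|$ is a metric, and $\rho_c$ does not increase it.
\item Let $w \in W$. For all alcoves $c$ in a suitable subsector of $w A^+$ we have
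$\rho_c (x) = - w \, b_{w \omega_0}(x,o)$.
\item Suppose that a lift of $\gamma$ is given up to step $j$, and let $H$ be the wall between $c^j$
and $c^{j+1}$. There are $q_H$ choices for the next chamber. We say that $p^j$ is \emph{ahead} if
it lies in the open half-space bounded by $H$ which contains $c^{j+1}$. If $p^j$ is not ahead,
then $p^{j+1} = p^j$ for all choices. If it is ahead, then $p^{j+1} = p^j$ for exactly one choice.
For the other choices $p^{j+1}$ is the reflection of $p^j$ in $H$, and we speak of a \emph{fold}.
\item Let $\beta = u \alpha_k$ with $u \in W$, and let $\pi$ be the common panel of $u \omega_0$ and
$u s_k \omega_0$. There is a tree $T$ whose ends are the chambers $\omega \supset \pi$, and a
map $X \to T, \; x \mapsto \bar x$, which is equivariant for the stabilizer of $\pi$. The image of
$A$ is a line, on which $\beta$ is an isometric coordinate with the vertices at the integers. For
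$\omega \supset \pi$ the function $\alpha_k \circ \rho_\omega$ comes from a horofunction on $T$
which increases towards $\omega$.
\item In the situation of \textup{(d)}, let $n \in \Z$ and $t \in \N$. Under the pointwise stabilizer
of the half-apartment $\{\beta \geq n\}$, the orbit of the vertex $n - t$ of $T$ has at least
$2^t$ elements.
}
\end{prop}

Parts (a) and (b) are basic properties of retractions, and (c) is the gate property of a panel,
applied to a chamber whose closure contains $x$. See \cite[Chapters 5 and 11]{AbBr}. The tree in (d)
is the panel tree \cite[Chapter 11]{Wei}, and $\bar x$ is the germ at infinity of the sector panel
from $x$ towards $\pi$. For (e), note that by thickness some element of $G$ fixes
$\{\beta \geq n-j\}$ pointwise and moves the vertex $n-j-1$. So the stabilizers of the vertices
$n, n-1, \ldots, n-t$ form a strictly decreasing chain.

For $\bx = (x_0,\ldots,x_r) \in X^{r+1}$, Klingler's function \eqref{eq:intro1} is
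\begin{equation}\label{eq:vol}
\vol (\bx)(\omega) = \frac{1}{r!} \det \big( \varpi_k (b_\omega (x_0,x_i)) \big)_{k,i = 1}^r .
\end{equation}
The representation $\St$ is the quotient of $C^\infty (\Omega)$ by the span of the functions which,
for some $k$, take equal values on $s_k$-adjacent chambers. It is irreducible, admissible and
square integrable \cite{Bor,BoWa}. We regard $\vol$ as a $G$-equivariant homogeneous cocycle
$X^{r+1} \to \St$.

To normalize the norm of $\St$ we use the harmonic model. A function on $\Ch$ is called harmonic if
its sum over the chambers around any panel is zero. Let $\mc H \subset \ell^2 (\Ch)$ be the subspace
of harmonic functions and $P$ the orthogonal projection onto it. Let $q_w$ be the number of
chambers at Weyl distance $w \in W_a$ from a given chamber. For $c,c'$ at Weyl distance $w$ we put
\[
\kappa (c,c') = \det (w) \, q_w^{-1} , \qquad \text{and} \qquad
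Z = \sum\nolimits_{w \in W_a} q_w^{-1} < \infty .
\]
For $f \in C^\infty (\Omega)$ and $g \in G$ we define
\[
\lambda_f (g) = \sum_{w \in W} \det (w) f(g w \omega_0) , \qquad
\mc P f (g c_0) = Z^{-1} \int_I \lambda_f (g h) \, dh .
\]
Since $g w \omega_0$ and $g w s_k \omega_0$ are $s_k$-adjacent, both depend only on the image of
$f$ in $\St$. The next lemma is essentially contained in \cite{Bor,Kli2}.

\begin{lem}\label{lem:poisson}
\enuma{
\item The matrix of $P$ is $Z^{-1} \kappa$.
\item $\mc P$ is a $G$-equivariant injection $\St \to \mc H$. Its image consists of the
projections of the finitely supported functions. Thus $\| f \| := \| \mc P f \|_2$ is an invariant
Hilbert norm on $\St$.
\item For every compact open subgroup $M \subset G$ there is a constant $C_M$ such that
\[
\sum_{g \in G / M} \Big| \int_M \lambda_f (g h) \, dh \Big|^2 \leq C_M \| f \|^2
\qquad \text{for all } f \in \St .
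\]
}
\end{lem}
\emph{Proof.}
(a) The function $\kappa (c,\cdot)$ is harmonic, and its squared norm is $Z$. By induction on the
length of $w$, the sum of a harmonic function $\varphi$ over the chambers at Weyl distance $w$ from
$c$ is $\det (w) \varphi (c)$. Hence $\langle \varphi , \kappa (c,\cdot) \rangle = Z \varphi (c)$
for $\varphi \in \mc H$, which means that $Z^{-1} \kappa$ is the reproducing kernel of $\mc H$.\\
(b) The function $g \mapsto \mc P f (g c_0)$ is a matrix coefficient of $\St$, evaluated at $g^{-1}$.
Therefore $\mc P f$ is square summable. Its sum around a panel of $g c_0$ is a multiple of the
integral of $\lambda_f$ over $g G'$, where $G'$ is the stabilizer of a panel of $c_0$. The group $G'$
contains an element $s$ which acts on $A$ as a reflection, and $\lambda_f (g' s) = - \lambda_f (g')$.
So $\mc P f$ is harmonic.

Let $f$ be the characteristic function of $I \omega_0$. The orbits $I w \omega_0$ are disjoint, so
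$\mc P f (c_0) = Z^{-1}$. Being harmonic and $I$-invariant, $\mc P f$ equals
$Z^{-1} \kappa (c_0,\cdot)$. Now (b) follows from (a) and the irreducibility of $\St$.\\
(c) The integral is again a matrix coefficient, so the sum converges. It is an invariant Hermitian
form in $f$, and hence a multiple of $\| f \|^2$. $\qquad \Box$

\section{A Jacobian formula}

We consider the coordinates of the vector distance,
\[
\ell_k (x,z) = \varpi_k (\sigma (x,z)) , \qquad k = 1, \ldots, r .
\]
On an apartment they can be recovered from their behaviour at infinity.

\begin{lem}\label{lem:max}
Let $x \in X$. For $w \in W$ the number $a_\nu = \varpi_k (b_{w \omega_0}(x,o))$ depends only on
$\nu = w \varpi_k$, and
\begin{equation}\label{eq:max}
\ell_k (x,v) = \max_{\nu \in W \varpi_k} \big( \nu (v) + a_\nu \big) \qquad
\text{for all } v \in A .
\end{equation}
\end{lem}
\emph{Proof.}
Put $\varphi (v) = \varpi_k (v^+) = \max_{\nu \in W \varpi_k} \nu (v)$. This function is convex and
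$W$-invariant. By Proposition \ref{prop:building}.a we have
$\ell_k (x,v) = \varphi (v - \rho_c (x))$ on the closure of an alcove $c$.

Let $c,c'$ be adjacent alcoves, separated by $\{\beta = n\}$, and write $p = \rho_c (x)$ and
$p' = \rho_{c'}(x)$. We claim that
\[
\ell_k (x,v) = \max \{ \varphi (v-p), \varphi (v - p') \} \qquad
\text{on the closure of } c \cup c' .
\]
This is clear if $p = p'$. Otherwise, by Proposition \ref{prop:building}.c, $p$ lies on the side of
$c'$ and $p'$ is its mirror image. For $v \in c$ the vector $v - p'$ then lies between $v-p$ and
$s_\beta (v-p)$, whence $\varphi (v-p') \leq \varphi (v-p)$. The case $v \in c'$ is symmetric.

Thus the continuous function $\ell_k (x,\cdot)$ is locally convex outside the facets of codimension
two, and therefore convex on $A$. It is piecewise affine with differentials in $W \varpi_k$. A convex
piecewise affine function is the maximum of its affine pieces, and it has at most one piece with
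a given differential. By Proposition \ref{prop:building}.b it equals
$w \varpi_k + \varpi_k (b_{w \omega_0}(x,o))$ on a subsector of $w A^+$. $\qquad \Box$
\\[2mm]

Any two chambers at infinity lie in a common apartment. So Lemma \ref{lem:max} implies that for all
$x,y \in X$
\begin{equation}\label{eq:adjacent}
\varpi_k (b_\omega (x,y)) = \varpi_k (b_{\omega'}(x,y)) \qquad
\text{if } \omega, \omega' \text{ are $s_j$-adjacent and } j \neq k .
\end{equation}
Let $E_k (x) \subset A$ be the open set on which the maximum in \eqref{eq:max} is not attained at
$\nu = \varpi_k$.

\begin{lem}\label{lem:E}
\enuma{
\item $E_k (x) - A^+ \subset E_k (x)$.
\item Suppose that $v \in E_k (x)$ lies in an alcove $c$. There is a root $\beta \in W \alpha_k$
with $\beta (\varpi_k^\vee) = 1$ and $\beta (v - \rho_c (x)) < 0$.
\item The differential of $\ell_k (x,\cdot) - \ell_k (o,\cdot)$ vanishes almost everywhere on
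$A^+ \setminus E_k (x)$. On $A^+ \cap E_k (x)$ we have $\alpha_k \leq |ox|$.
}
\end{lem}
\emph{Proof.}
(a) holds because $\varpi_k - \nu \geq 0$ on $A^+$ for all $\nu \in W \varpi_k$.\\
(b) Put $\xi = v - \rho_c (x)$. If $\varpi_k (\xi) = \varpi_k (\xi^+)$, then the convex function
$\ell_k (x,\cdot) - \varpi_k$ has a local minimum at $v$. Its minimal value is $a_{\varpi_k}$, so
this contradicts $v \in E_k (x)$. Hence $\varpi_k (\xi) < \varpi_k (\xi^+)$. Choose $u$ in the group
generated by the $s_j$ with $j \neq k$, such that $\alpha_j (u^{-1} \xi) \geq 0$ for all $j \neq k$.
As $u$ fixes $\varpi_k$, the vector $u^{-1} \xi$ is not in $A^+$. So $\beta = u \alpha_k$ is
negative on $\xi$. As $u$ fixes $\varpi_k^\vee$, we have $\beta (\varpi_k^\vee) = 1$.\\
(c) On $A^+ \setminus E_k (x)$ the function is constant. For $v \in A^+$ as in (b) we have
$\alpha_k (v) \leq \beta (v) < \beta (\rho_c (x)) \leq |ox|$, by Proposition \ref{prop:building}.a.
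Such points are dense in $A^+ \cap E_k (x)$. $\qquad \Box$
\\[2mm]

The next lemma converts an alternating sum over $W$ into an integral over $A$.

\begin{lem}\label{lem:stokes}
Let $\psi_1, \ldots, \psi_r$ be Lipschitz functions on $A$. Suppose that there are numbers $t_0$ and
$e_k (\nu)$, for $\nu \in W \varpi_k$, such that $\psi_k (w v) = e_k (w \varpi_k)$ whenever $w \in W$,
$v \in A^+$ and $\alpha_k (v) \geq t_0$. Then $d \psi_1 \wedge \cdots \wedge d \psi_r$ has compact
support and
\[
\int_A d \psi_1 \wedge \cdots \wedge d \psi_r =
\sum_{w \in W} \det (w) \prod_{k=1}^r e_k (w \varpi_k) .
\]
\end{lem}
\emph{Proof.}
The set $D = \{ v : \alpha_k (v^+) \leq t_0 \text{ for all } k \}$ is compact, and near any point
outside $D$ one of the $\psi_k$ is constant. This proves the first assertion.

Suppose that $e_1 = 0$. Then $\psi_1 \, d \psi_2 \wedge \cdots \wedge d \psi_r$ vanishes outside
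$D$ as well. For a smooth compactly supported function $\chi$ which is $1$ near $D$, we get
\[
\int_A d \psi_1 \wedge \cdots \wedge d \psi_r =
\int_A d (\chi \psi_1) \wedge d \psi_2 \wedge \cdots \wedge d \psi_r = 0 .
\]
The same applies to the other indices. By multilinearity the integral therefore depends only on
$e_1,\ldots,e_r$, and we may compute it with
\[
\psi_k (w v) = e_k (w \varpi_k) \min \{ 1, \alpha_k (v) \} \qquad (w \in W, \; v \in A^+) .
\]
This is well defined and Lipschitz, because $s_j$ fixes $\varpi_k$ for $j \neq k$. The coordinates
$\alpha_1,\ldots,\alpha_r$ are positively oriented, so the integral over $w A^+$ is
$\det (w) \prod_k e_k (w \varpi_k)$. $\qquad \Box$
\\[2mm]

For $\bx \in X^{r+1}$ put $\psi_{k,i} = \ell_k (x_0,\cdot) - \ell_k (x_i,\cdot)$. We define a
piecewise constant $r$-form on the chambers of $X$ and a function on $\Ch$ by
\[
\Theta_\bx = \frac{1}{r!} \sum_{\tau \in S_r} \sgn (\tau) \,
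d \psi_{1,\tau (1)} \wedge \cdots \wedge d \psi_{r,\tau (r)} , \qquad
J_\bx (g c_0) = \int_{c_0} g^* \Theta_\bx .
\]
When the $x_i$ are special vertices, $J_\bx$ is purely combinatorial. Namely, let $u_i \in W$ be such
that $c_0 - \rho_{c_0}(g^{-1} x_i) \subset u_i A^+$. Taking determinants with respect to the
fundamental weights, we have
\[
J_\bx (g c_0) = \frac{1}{r! \, |W|} \sum_{\tau \in S_r} \sgn (\tau) \det \big(
u_0 \varpi_1 - u_{\tau (1)} \varpi_1 , \ldots, u_0 \varpi_r - u_{\tau (r)} \varpi_r \big) .
\]

\begin{thm}\label{thm:formula}
Let $\bx \in X^{r+1}$.
\enuma{
\item $J_\bx$ has finite support and $|J_\bx| \lesssim 1$.
\item For all $g \in G$ we have
$\lambda_{\vol (\bx)}(g) = \sum_{w \in W_a} \det (w) J_\bx (g w c_0)$.
\item $\mc P \, \vol (\bx) = P J_\bx$. In particular
\[
\| \vol (\bx) \|^2 = Z^{-1} \sum_{c,c' \in \Ch} \kappa (c,c') J_\bx (c) J_\bx (c')
\; \leq \; \| J_\bx \|_2^2 .
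\]
}
\end{thm}
\emph{Proof.}
(a) The differential of $g^* \ell_k (x_i,\cdot)$ takes its values in the finite set $W \varpi_k$,
which gives the bound. By multilinearity $\Theta_\bx$ is a linear combination of the forms
\begin{equation}\label{eq:basicform}
\bigwedge\nolimits_{k=1}^r d \big( \ell_k (y_k,\cdot) - \ell_k (o,\cdot) \big) \qquad
\text{with } y_1,\ldots,y_r \in \{ x_0,\ldots,x_r \} .
\end{equation}
We have $X = K A^+$. By Lemma \ref{lem:E}.c, applied to the points $g^{-1} y_k$ with $g \in K$, the
form \eqref{eq:basicform} is supported on the set of $z$ with
$\alpha_k (\sigma (o,z)) \leq |o y_k|$ for all $k$. That set is bounded.\\
(b) By equivariance we may take $g = 1$. If $\nu \in W \varpi_k$ differs from $\varpi_k$, then
$\varpi_k - \nu \geq \alpha_k$ on $A^+$. Hence \eqref{eq:max} shows that $\psi_{k,i}$ satisfies the
hypothesis of Lemma \ref{lem:stokes}, with $e_k (w \varpi_k) = \varpi_k (b_{w \omega_0}(x_0,x_i))$.
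That lemma and \eqref{eq:vol} give $\int_A \Theta_\bx = \lambda_{\vol (\bx)}(1)$. It remains to note
that $\int_{w c_0} \Theta_\bx = \det (w) J_\bx (w c_0)$.\\
(c) As $h$ runs through $I$, the chamber $g h w c_0$ is uniformly distributed over the $q_w$ chambers
at Weyl distance $w$ from $g c_0$. Average (b) over $gI$ and apply Lemma \ref{lem:poisson}.a.
$\qquad \Box$
\\[2mm]

For two vertices at distance $n$ in a $(q+1)$-regular tree, $J_\bx$ is alternately $1$ and $-1$ on
the edges between them and zero elsewhere. Here $Z = (q+1)/(q-1)$, and we find
\[
\| \vol (x_0,x_1) \|^2 = n - \frac{2q \, (1 - q^{-n})}{q^2 - 1} .
\]
Up to normalization this is the formula of Gournay and Jolissaint \cite{GoJo}.

\section{Counting galleries}

In view of Theorem \ref{thm:formula}, an upper bound for the norm will follow from a bound on the
support of \eqref{eq:basicform}. To obtain it without a polynomial loss we need to control the effect
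of a fold. For $\xi \in A$ we write
\[
\Phi_k = \{ \beta \in \Phi : \beta (\varpi_k^\vee) > 0 \} , \qquad
\Psi_k (\xi) = \{ \beta \in \Phi_k : \beta (\xi) < 0 \} .
\]

\begin{lem}\label{lem:fold}
If $\beta \in \Psi_k (\xi)$, then $|\Psi_k (s_\beta \xi)| < |\Psi_k (\xi)|$.
\end{lem}
\emph{Proof.}
Define an involution $\iota$ of $\Phi_k$ by $\iota (\alpha) = s_\beta \alpha$ if
$s_\beta \alpha \in \Phi_k$, and $\iota (\alpha) = \alpha$ otherwise. Let
$\alpha \in \Psi_k (s_\beta \xi)$. In the first case it is clear that
$\iota (\alpha) \in \Psi_k (\xi)$. In the second case $\alpha (\beta^\vee) > 0$, so
\[
\alpha (\xi) = \alpha (s_\beta \xi) + \beta (\xi) \alpha (\beta^\vee) < 0 .
\]
Thus $\iota$ maps $\Psi_k (s_\beta \xi)$ injectively to $\Psi_k (\xi)$. The image misses $\beta$,
because $\iota (\beta) = \beta \notin \Psi_k (s_\beta \xi)$. $\qquad \Box$

\begin{prop}\label{prop:upper}
Let $r \geq 2$ and let $y_1,\ldots,y_r \in X$ with $|o y_k| \leq R$. The number of chambers on which
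\eqref{eq:basicform} is not almost everywhere zero is $\lesssim (Q_1 \cdots Q_r)^R$.
\end{prop}
\emph{Proof.}
By Lemma \ref{lem:E}.c such a chamber contains a point $g \mu$ with $g \in K$, $\mu \in A^+$ and
$\mu \in E_k (g^{-1} y_k)$ for all $k$. The integers $m_k = \lfloor \alpha_k (\mu) \rfloor$ lie
in $[0,R]$. Since $Q_k > 1$, it suffices to show that for fixed $m_1,\ldots,m_r$ the number of these
chambers is $\lesssim \prod_k Q_k^{m_k}$.

Choose a generic point $v_0$ in the alcove $-c_0$ and put $v_k = v_{k-1} + m_k \varpi_k^\vee$. The
polygonal path through $v_0,\ldots,v_r$ crosses one wall at a time, so it determines a gallery
$\gamma$. We call $[v_{k-1},v_k]$ its $k$-th leg. The vector $\mu - v_r$ is bounded and lies in
$A^+$. Hence $g \mu$ is within bounded distance of the last chamber of $g \gamma$, and it is enough
to count the lifts $g \gamma$. Moreover, by Lemma \ref{lem:E}.a the entire path lies in
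$E_k (g^{-1} y_k)$, for every $k$.

The first chamber of $g \gamma$ has $o$ as a vertex, so there are boundedly many possibilities for
it. Suppose that the lift is given up to the start of the $k$-th leg. We will show that there are
$\lesssim Q_k^{m_k}$ ways to continue it along that leg.

Put $v(t) = v_{k-1} + t \varpi_k^\vee$ for $0 \leq t \leq m_k$. Let $p(t)$ be the position of $y_k$
at time $t$, and put $\Psi (t) = \Psi_k (v(t) - p(t))$. The leg crosses only walls
$\{\beta = n\}$ with $\beta \in \Phi_k$, in the direction of increasing $\beta$. At such a
crossing the position is ahead precisely when $\beta (v(t) - p(t)) < 0$. A fold replaces
$v(t) - p(t)$ by its image under $s_\beta$.

Between folds the set $\Psi (t)$ can only shrink, and by Lemma \ref{lem:fold} its cardinality drops
at every fold. So there are at most $|\Phi|$ folds, and $[0,m_k]$ splits into at most
$|\Phi| + 1$ intervals in whose interior $p(t)$ and $\Psi (t)$ are constant. By Lemma \ref{lem:E}.b,
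on each of these intervals $\Psi (t)$ contains a root from $W \alpha_k$. Let $t_1$ be the time of the
last fold on this leg, or $0$ if there is none. As $\Psi (t)$ is nonempty after $t_1$, it has at
least two elements before $t_1$.

Now fix the set of crossings of this leg at which folds occur. It determines $p(t)$ and $\Psi (t)$.
The product of the $q_H$, over the walls parallel to $\ker \beta$ that are crossed during a time
interval of length $s$, is $\asymp q_\beta^{\, s \beta (\varpi_k^\vee)}$. So the product over all
walls crossed by the leg is $\asymp (q_{\alpha_k} Q_k)^{m_k}$. At a wall where the position is
ahead and no fold occurs, Proposition \ref{prop:building}.c leaves one choice instead of $q_H$. By the
previous paragraph the product of the $q_H$ over those walls is
$\gtrsim q_{\alpha_k}^{m_k} \, 2^{t_1}$. Therefore the number of continuations with the given folds
is $\lesssim Q_k^{m_k} \, 2^{-t_1}$.

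There are $\lesssim (1+j)^{|\Phi|}$ possible sets of folds with $\lfloor t_1 \rfloor = j$. Since
$\sum_j (1+j)^{|\Phi|} 2^{-j}$ converges, the total number of continuations is
$\lesssim Q_k^{m_k}$. $\qquad \Box$

\section{Exponential growth}

A large support of $J_\bx$ does not by itself force $P J_\bx$ to be large. For the lower bound we
use Lemma \ref{lem:poisson}.c instead. The averages in that lemma will be estimated in terms of
\[
\ep_k (x,\omega) = \varpi_k \big( \sigma (x,o) - b_\omega (x,o) \big) .
\]
This quantity is invariant under the diagonal action of $K$, and it is nonnegative by
\eqref{eq:max} with $v = 0$. By definition
\begin{equation}\label{eq:eps}
b_\omega (x,o) = \sigma (x,o) - \sum\nolimits_k \ep_k (x,\omega) \, \alpha_k^\vee .
\end{equation}
Part (a) of the next lemma is a form of the positivity of Arthur's orthogonal sets \cite{Art}.

\begin{lem}\label{lem:step}
Let $x \in X$, and let $w = u s_k \in W$ with $\beta = u \alpha_k \in \Phi^+$.
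\enuma{
\item $\ep_k (x, w \omega_0) + \ep_k (x, u \omega_0) \leq \alpha_k (\sigma (x,o)) +
3 \sum_{j \neq k} \ep_j (x, u \omega_0)$.
\item Let $M$ be a closed subgroup of $K$ which contains the pointwise stabilizer $U$ of
$\{\beta \geq 0\}$. For $t \in \N$ the set
\[
\{ h \in M : \ep_k (x, h w \omega_0) - \ep_k (x, h u \omega_0) \geq t \}
\]
has measure at most $2^{-t}$.
}
\end{lem}
\emph{Proof.}
(a) We use the tree $T$ from Proposition \ref{prop:building}.d. Let $n \in \R$ be the coordinate of
the projection of $\bar x$ on the line $\bar A$, and let $s \geq 0$ be the distance from $\bar x$ to
that line. Then
\[
\alpha_k (b_{u \omega_0}(x,o)) = s - n \qquad \text{and} \qquad
\alpha_k (b_{w \omega_0}(x,o)) = s + n .
\]
With \eqref{eq:adjacent} and \eqref{eq:eps} it follows that
\begin{equation}\label{eq:n}
\ep_k (x, w \omega_0) - \ep_k (x, u \omega_0) = -n \leq \alpha_k (b_{u \omega_0}(x,o)) .
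\end{equation}
Expand the right hand side with \eqref{eq:eps}, and use that $\alpha_k (\alpha_j^\vee) \geq -3$.\\
(b) It suffices to prove the bound on every coset $h_1 U$. Put $y = h_1^{-1} x$ and let $h \in U$. By
\eqref{eq:n}, the element $h_1 h$ belongs to our set only if the vertex $-t$ lies on the segment
$[0, h^{-1} \bar y]$ in $T$. Then $h$ maps $-t$ to the unique point of $[0,\bar y]$ at distance $t$
from $0$. By Proposition \ref{prop:building}.e this has probability at most $2^{-t}$. $\qquad \Box$
\\[2mm]

Fix an integer $e \geq 1$ such that $e \varpi_k^\vee \in \Z \Phi^\vee$ for all $k$. We say that
$(p_0,\ldots,p_r) \in A^{r+1}$ is a \emph{transverse tuple} with \emph{depths} $a_1,\ldots,a_r \geq 0$
if $\alpha_i (p_i) = a_i$ for $1 \leq i \leq r$, while $\beta (p_i) \leq 0$ for all other pairs
$(\beta,i) \in \Phi^+ \times \{0,\ldots,r\}$.

\begin{lem}\label{lem:local}
There is a positive multiple $L$ of $e$ with the following property. Let $c_1$ be the alcove
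$L \delta - c_0$ and let $M$ be the pointwise stabilizer of $c_0 \cup c_1$. Suppose that
$\bx \in X^{r+1}$ satisfies $\rho_{c_0}(x_i) = \rho_{c_1}(x_i) = p_i$ for all $i$, where
$(p_0,\ldots,p_r)$ is transverse with depths in $[L-e,L]$. Then
\[
\int_M \lambda_{\vol (\bx)}(h) \, dh \geq 1 .
\]
\end{lem}
\emph{Proof.}
For now $L$ is any positive multiple of $e$. All constants will be independent of $L$ and $\bx$.
By \eqref{eq:eps} the $k$-th row of the matrix in \eqref{eq:vol} is the sum of the row
$\big( \ep_k (x_i,\omega) - \ep_k (x_0,\omega) \big)_i$ and a row which does not depend on $\omega$.
Expand the determinant accordingly. By \eqref{eq:adjacent}, a term whose $k$-th row is constant takes
equal values on $s_k$-adjacent chambers, so it vanishes in $\St$. Hence
\begin{equation}\label{eq:expand}
r! \, \lambda_{\vol (\bx)}(h) = \sum_{w \in W} \det (w) \det \big(
\ep_k (x_i, h w \omega_0) - \ep_k (x_0, h w \omega_0) \big)_{k,i=1}^r .
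\end{equation}

First we evaluate the term $w = 1$. Call the depths $a_i$. For $h \in M$ the tuple $h^{-1} \bx$
satisfies the same hypotheses as $\bx$. A minimal gallery from $c_1$ to an alcove in
$L \delta + A^+$ crosses only walls $\{\beta = n\}$ with $\beta \in \Phi^+$ and $n \geq L$, in the
direction of increasing $\beta$. The point $p_i$ is never ahead, so Proposition
\ref{prop:building}.b and c give $b_{h \omega_0}(x_i,o) = -p_i$. Since $s_i$ permutes
$\Phi^+ \setminus \{\alpha_i\}$, transversality implies that
\[
\sigma (x_0,o) = -p_0 \qquad \text{and} \qquad
\sigma (x_i,o) = - s_i p_i = - p_i + a_i \alpha_i^\vee \quad (i \geq 1) .
\]
Consequently
\begin{equation}\label{eq:start}
\ep_k (x_k, h \omega_0) = a_k = \alpha_k (\sigma (x_k,o)) \qquad \text{and} \qquad
\ep_k (x_i, h \omega_0) = 0 \quad (i \neq k) .
\end{equation}
So the term $w = 1$ of \eqref{eq:expand} is $a_1 \cdots a_r \geq (L-e)^r$.

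Call a triple $(k,i,w)$ exceptional if $i = k$ and $w \varpi_k = \varpi_k$. In that case
$\ep_k (x_i, h w \omega_0) = a_k$ for all $h \in M$, by \eqref{eq:adjacent} and \eqref{eq:start}. We
claim that for all other triples the function $h \mapsto \ep_k (x_i, h w \omega_0)$ has norm $O(1)$
in $L^r (M)$.

We use induction on the length of $w$, starting from \eqref{eq:start}. Write $w = u s_j$ with
$u \alpha_j \in \Phi^+$. For $k \neq j$ neither the function nor the weight $w \varpi_k$ changes
when $w$ is replaced by $u$. So let $k = j$. Suppose first that $(k,i,u)$ is not exceptional. Lemma
\ref{lem:step}.b applies, because $c_0 \cup c_1 \subset A^+$. It shows that the positive part of
$\ep_k (x_i, h w \omega_0) - \ep_k (x_i, h u \omega_0)$ has bounded moments. As $\ep_k \geq 0$, the
claim follows from the induction hypothesis. Suppose next that $(k,i,u)$ is exceptional. Then Lemma
\ref{lem:step}.a for $h^{-1} x_k$, together with \eqref{eq:start}, yields
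\[
\ep_k (x_k, h w \omega_0) \leq 3 \sum\nolimits_{l \neq k} \ep_l (x_k, h u \omega_0) .
\]
The triples $(l,k,u)$ on the right are not exceptional, so the claim holds in this case too.

Thus all matrix entries in \eqref{eq:expand} have norm $O(L)$ in $L^r (M)$. If $w \neq 1$, then
$w \varpi_k \neq \varpi_k$ for some $k$, and the entries of the $k$-th row have norm $O(1)$. By
H\"older's inequality
\[
r! \int_M \lambda_{\vol (\bx)}(h) \, dh \geq (L-e)^r - O(L^{r-1}) .
\]
For large $L$ this exceeds $r!$. $\qquad \Box$
\\[2mm]

From now on $L$, $c_1$ and $M$ are fixed as in Lemma \ref{lem:local}.

\begin{thm}\label{thm:main}
Let $r \geq 2$.
\enuma{
\item If $\bx \in A^{r+1}$ is transverse with depths $a_k \geq L$, then
$\| \vol (\bx) \|^2 \gtrsim \prod_k Q_k^{a_k}$.
\item For every orbit $Gx \subset X$ and all sufficiently large $R$,
\[
\prod\nolimits_k Q_k^{R / n_k} \; \lesssim \; N(R)^2 \; \lesssim \; \prod\nolimits_k Q_k^R .
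\]
In particular the volume cocycle has exponential growth.
\item If $X$ has type $\tilde A_r$ and thickness $q+1$, then
$N(R) \asymp q^{\, r(r-1)(r+4) R / 12}$.
}
\end{thm}
\emph{Proof.}
(a) Let $m_k$ be the least multiple of $e$ with $m_k \geq a_k$. Put
$\mu = \sum_k m_k \varpi_k^\vee$ and $y = \mu - L \delta$. Then $y \in A^+ \cap \Z \Phi^\vee$, so
some $t_y \in G$ acts on $A$ as translation by $y$. Let $\gamma$ consist of a minimal gallery from
$c_0$ to $y + c_0$, followed by a minimal gallery from there to $y + c_1 = \mu - c_0$. It crosses the
walls
\[
\{\beta = n\} \qquad \text{with } \beta \in \Phi^+ \text{ and } 0 < n < \beta (\mu) ,
\]
each of them once and in the direction of increasing $\beta$. In particular $\gamma$ is minimal.

We call a lift of $\gamma$ good if it starts at $c_0$ and has no fold for any of the points
$x_0,\ldots,x_r$. Along a good lift the position of $x_i$ is always $x_i$ itself. At a wall of a
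non-simple root no $x_i$ is ahead, so all $q_H$ choices keep the lift good. At a wall
$\{\alpha_k = n\}$ only $x_k$ can be ahead, so at least one choice does. Hence the number of good
lifts is at least
\[
\prod_{\beta \in \Phi^+ \setminus \Delta} \; \prod_{0 < n < \beta (\mu)} q_{\{\beta = n\}}
\; \asymp \; \prod\nolimits_k Q_k^{m_k} .
\]
As $\gamma$ is minimal, every good lift has the form $g \gamma$ with $g \in I$, and it is determined
by its last chamber $g t_y c_1$. Therefore different good lifts give different cosets $g t_y M$.

For such a $g$ the point $(g t_y)^{-1} x_i$ has image $x_i - y$ under both $\rho_{c_0}$ and
$\rho_{c_1}$. The tuple $(x_i - y)_i$ is transverse, with depths $a_k - m_k + L \in [L-e,L]$. Lemma
\ref{lem:local}, applied to $(g t_y)^{-1} \bx$, says that
\[
\int_M \lambda_{\vol (\bx)}(g t_y h) \, dh \geq 1 .
\]
By Lemma \ref{lem:poisson}.c the number of good lifts is at most $C_M \| \vol (\bx) \|^2$.\\
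(b) The upper bound follows from Theorem \ref{thm:formula} and Proposition \ref{prop:upper}.

The set $Gx \cap A$ is nonempty and stable under $W$ and under translation by the
$e \varpi_k^\vee$. So for any $m_1,\ldots,m_r \geq L + e$ it contains points
$-v_0, \ldots, -v_r$ with $\alpha_i (v_i) \in [m_i - e, m_i]$ for $i \geq 1$, and
$\alpha_j (v_i) \in [0,e]$ for $j \neq i$. The points $x_0 = -v_0$ and $x_i = - s_i v_i$ lie in $Gx$
and form a transverse tuple with depths $\alpha_i (v_i)$. If we take
$m_i = (R - e \theta (\delta)) / n_i$, then $|o x_i| = \theta (v_i) \leq R$ for all $i$. Now
apply (a).\\
(c) Here $n_k = 1$ and $q_\beta = q$ for all $k$ and $\beta$. The heights of the positive roots add
up to $r(r+1)(r+2)/6$. Removing the $r$ simple roots gives
$Q_1 \cdots Q_r = q^{\, r(r-1)(r+4)/6}$. $\qquad \Box$
\\[2mm]

\emph{Remark.} For $SL_3 (F)$ the maximal growth is already reached on degenerate triangles. With
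$v = \varpi_1^\vee - \varpi_2^\vee$, the three collinear vertices $o, mv, -mv$ form a transverse
tuple with depths $m,m$. Hence $\| \vol (o,mv,-mv) \| \asymp q^m$ for large $m$.

\section{A cocycle of minimal growth}

The spaces $\C [X^{n+1}]$, with the usual boundary maps, form a resolution of $\C$ by smooth
$G$-representations. It is projective because all stabilizers are compact and open. So the complex
of equivariant maps $X^{n+1} \to \St$ computes $H^* (G,\St)$. The same holds with an orbit $Gx$ in
place of $X$. We denote the coboundary by $\partial$, and we identify $\St$ with its image in
$\mc H$.

For $p = (p_0,\ldots,p_r) \in A^{r+1}$ let $\chi_p$ be the characteristic function of the simplex
$[p_0,\ldots,p_r]$, multiplied by the sign of its orientation. For $\bx \in X^{r+1}$ we define a
function on $\Ch$ by
\[
B_\bx (g c_0) = |W| \int_{c_0} \chi_p , \qquad \text{where } p_i = \rho_{c_0}(g^{-1} x_i) .
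\]
The map $p \mapsto \chi_p$ satisfies the cocycle identity almost everywhere on $A$. Hence
$\bx \mapsto B_\bx$ is a $G$-equivariant cocycle.

\begin{lem}\label{lem:bary}
The function $B_\bx$ has finite support. If $|o x_i| \leq R$ for all $i$, then
$\| B_\bx \|_2^2 \lesssim R^r$.
\end{lem}
\emph{Proof.}
Let $d$ be the CAT(0) metric of $X$, and let $\Sigma$ be the standard $r$-simplex with its Lebesgue
probability measure. For $t \in \Sigma$ the function $\sum_i t_i \, d(x_i,\cdot)^2$ is strictly
convex along geodesics. So it has exactly one local minimum $z(t)$, and $z(\Sigma)$ is bounded.

Let $c = g c_0$ and $p$ be as above, and put
$\Sigma_c = \{ t \in \Sigma : \sum_i t_i p_i \in c_0 \}$. For $v \in c_0$ we have
$d(x_i, g v) = d(p_i,v)$, and $c$ is open in $X$. It follows that
$z(t) = g \sum_i t_i p_i \in c$ for $t \in \Sigma_c$. Thus the sets $\Sigma_c$ are pairwise
disjoint, and only finitely many are nonempty.

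The number $|B_\bx (c)|$ is the product of $|W|$, the volume of $[p_0,\ldots,p_r]$ and the measure of
$\Sigma_c$. That volume is $\lesssim R^r$, because $|p_i p_j| \leq 2R$. Summing over $c$ gives
$\| B_\bx \|_1 \lesssim R^r$. Finally $|B_\bx| \leq 1$, so $\| B_\bx \|_2^2 \leq \| B_\bx \|_1$.
$\qquad \Box$
\\[2mm]

By Lemma \ref{lem:poisson}.b, the formula $\phi_0 (\bx) = P B_\bx$ defines a cocycle with values in
$\St$. We compare it with other cocycles on the dilated alcove $n c_0$, for $n \geq 1$. Its vertices
form the positively oriented tuple
\[
\bs_n = (o, n \varpi_1^\vee / n_1, \ldots, n \varpi_r^\vee / n_r) ,
\]
and they lie within distance $n$ of $o$. Let $M_n$ be the pointwise stabilizer of $n c_0$. Let
$\mathbf 1_A$ be the harmonic function with $\mathbf 1_A (w c_0) = \det (w)$ for $w \in W_a$, and
with value $0$ outside $A$. We put
\[
h_n = \int_{M_n} g \mathbf 1_A \, dg .
\]

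\begin{lem}\label{lem:test}
\enuma{
\item $h_n \in \mc H$ and $\| h_n \|_2^2 \leq n^r + O(n^{r-1})$.
\item $\langle \partial \eta (\bs_n), h_n \rangle = 0$ for every equivariant map
$\eta : X^r \to \mc H$.
\item $\langle \vol (\bs_n), h_n \rangle = \langle \phi_0 (\bs_n), h_n \rangle = n^r$.
}
\end{lem}
\emph{Proof.}
(a) An average of harmonic functions is harmonic. Since $M_n \subset I$, distinct alcoves have
disjoint $M_n$-orbits. Therefore $\| h_n \|_2^2 = \sum_{c \subset A} |M_n c|^{-1}$. For integers
$t \geq 0$ consider the simplex
\[
S_t = \{ v \in A : \theta (v) \leq n + t , \; \alpha_k (v) \geq -t \text{ for all } k \} .
\]
It contains $(n + t + t \theta (\delta))^r$ alcoves. The group $M_n$ contains the pointwise
stabilizers of $\{\alpha_k \geq 0\}$ and of $\{-\theta \geq -n\}$. By Proposition
\ref{prop:building}.e, an alcove $c \subset S_t \setminus S_{t-1}$ has $|M_n c| \geq 2^t$. The
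estimate follows by summing over $t$.\\
(b) Delete one vertex from $\bs_n$, and let $M' \supset M_n$ be the compact group which fixes the
remaining ones. The corresponding term of $\partial \eta (\bs_n)$ is an $M'$-invariant vector. The
remaining vertices lie in a wall of $A$, and $M'$ contains an element which acts on $A$ as the
reflection in that wall. This element maps $\mathbf 1_A$ to $-\mathbf 1_A$. Hence
\[
\int_{M'} g h_n \, dg = \int_{M'} g \mathbf 1_A \, dg = 0 ,
\]
and $h_n$ is orthogonal to all $M'$-invariant vectors.\\
(c) The functions $J_{\bs_n}$ and $B_{\bs_n}$ are finitely supported and $M_n$-invariant. As
$h_n \in \mc H$, the two inner products are their pairings with $\mathbf 1_A$. By Theorem
\ref{thm:formula} the first equals $\lambda_{\vol (\bs_n)}(1)$. On $A$ we have
$\rho_{w \omega_0} = w^{-1}$, so $\vol (\bs_n)(w \omega_0) = \det (w) \, n^r / |W|$ and
$\lambda_{\vol (\bs_n)}(1) = n^r$. For the second, $B_{\bs_n}$ agrees with $\mathbf 1_A$ on the $n^r$
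alcoves in $n c_0$ and vanishes on all other alcoves. $\qquad \Box$

\begin{thm}\label{thm:minimal}
Let $r \geq 1$ and fix an orbit $Gx \subset X$.
\enuma{
\item The cocycle $\phi_0$ is cohomologous to $\vol$, and $N_{\phi_0}(R) \lesssim R^{r/2}$.
\item Let $\phi = \vol + \partial \eta$, where $\eta : (Gx)^r \to \mc H$ is any equivariant map. Then
$N_\phi (R) \gtrsim R^{r/2}$ for large $R$, with a constant independent of $\eta$.
}
\end{thm}
\emph{Proof.}
(a) By Lemma \ref{lem:test}.b, the map $\phi \mapsto \langle \phi (\bs_1), h_1 \rangle$ is a linear
functional on $H^r (G,\St)$. This space has dimension one \cite{Cas}, \cite[Chapter X]{BoWa}. By Lemma
\ref{lem:test}.c the functional takes the value $1$ on both $\vol$ and $\phi_0$, so their classes
agree. The estimate follows from Lemma \ref{lem:bary}.\\
(b) Send every point of $X$ to the uniform probability measure on the points of $Gx$ nearest to it.
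This moves points over a bounded distance, say at most $D$. It extends multilinearly to an
equivariant chain map $\zeta$ from the resolution $\C [X^{*+1}]$ to itself, with image in
$\C [(Gx)^{*+1}]$. By projectivity $\zeta$ is equivariantly homotopic to the identity. Hence
$\phi \circ \zeta = \vol + \partial \eta'$ for some equivariant $\eta' : X^r \to \mc H$. The vector
$\phi (\zeta \bs_n)$ is an average of values of $\phi$ at tuples within distance $n + D$ of $o$. So
Lemma \ref{lem:test} gives
\[
N_\phi (n + D) \geq \| \phi (\zeta \bs_n) \| \geq
\frac{\langle \phi (\zeta \bs_n), h_n \rangle}{\| h_n \|_2} = \frac{n^r}{\| h_n \|_2}
\gtrsim n^{r/2} . \qquad \Box
\]

\end{document}
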